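# Critical points of stable solutions of Robin problems in convex domains: a sharp planar theorem and its failure in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a positive stable solution of $-\Delta u=f(u)$, $\partial_\nu u+\beta u=0$, in an arbitrary bounded convex planar domain. We prove that if $f(t)\ge-\beta^2t$, then $u$ has exactly one critical point, a nondegenerate maximum. This removes the continuous branch, the positive curvature and the boundary smoothness from a theorem of De Regibus and Grossi, and weakens their condition $f\ge0$. The constant $\beta^2$ is optimal. In every dimension $n\ge3$ the result is false, even for the torsion function and the first eigenfunction of smooth uniformly convex domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded convex domain with outer normal $\nu$, let $\beta>0$, and let $f\in C^1(\mathbb R)$. We consider
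$$-\Delta u=f(u),\quad u>0\quad\text{in }\Omega,\qquad \partial_\nu u+\beta u=0\quad\text{on }\partial\Omega. \tag{1}$$
Solutions are weak solutions in $H^1(\Omega)\cap L^\infty(\Omega)$. A solution is *stable* if
$$\int_\Omega\big(|\nabla\varphi|^2-f'(u)\varphi^2\big)+\beta\int_{\partial\Omega}\varphi^2\ge0\qquad\text{for all }\varphi\in H^1(\Omega).$$

### Known results

For the Dirichlet problem with $f\ge0$, Cabré and Chanillo [2] proved that stable solutions have a unique critical point in smooth planar domains of positive curvature. De Regibus, Grossi and Mukherjee [6] allowed the curvature to vanish. For (1) in smooth convex planar domains, Sakaguchi [11] treated nonincreasing $f$ with $f(0)>0$. See also [9] for monotonicity of the Robin torsion function ($f\equiv1$) in symmetric planar domains.

To our knowledge, the best result for general $f$ is due to De Regibus and Grossi [5]. They prove that a stable solution of (1) has a unique critical point, a nondegenerate maximum, if:

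1. $\Omega\subset\mathbb R^2$ is smooth and has strictly positive curvature;
2. $f$ is smooth and $f\ge0$;
3. $u$ lies on a continuous branch $(u_\beta)_{\beta>\beta_0}$ of stable solutions that converges uniformly, as $\beta\to\infty$, to a positive Dirichlet solution.

They leave the case of vanishing curvature as an open problem.

In any dimension, the torsion function and the first eigenfunction of a smooth uniformly convex domain have a unique critical point when $\beta$ is large. This follows from the concavity theorems of Crasta and Fragalà [4], extended to $C^{3,1}$ domains by Ye and Zhang [12]. For small $\beta$, Andrews, Clutterbuck and Hauer [1] showed that superlevel sets need not be convex. That does not decide the number of critical points.

### New results

**Theorem A.** *Let $\Omega\subset\mathbb R^2$ be any bounded convex domain and let $\beta>0$. Suppose that $f(t)\ge-\beta^2t$ for $t\ge0$. Then every stable solution of (1) has exactly one critical point in $\Omega$, and it is a nondegenerate maximum.*

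This covers, for example, the first Robin eigenfunction of every convex planar domain for every $\beta>0$. Theorem A is a special case of a result for
$$-\Delta u=f(u)\ \text{ in }\Omega,\qquad \partial_\nu u+g(u)=0\ \text{ on }\partial\Omega, \tag{2}$$
with $f,g\in C^1(\mathbb R)$. For $\varphi\in H^1(\Omega)$ and a unit vector $e$, put
$$Q(\varphi)=\int_\Omega\big(|\nabla\varphi|^2-f'(u)\varphi^2\big)+\int_{\partial\Omega}g'(u)\varphi^2,$$
$$\Gamma_e=\{y\in\partial\Omega:\ \nu(y)\text{ exists and }\nu(y)\cdot e<0\}.$$

**Theorem A′.** *Let $u$ solve (2) in a bounded convex domain $\Omega\subset\mathbb R^2$. Assume:*

- **(H)** *$g>0$, $g'\ge0$ and $f+gg'\ge0$ on $u(\partial\Omega)$;*
- **(S)** *for every $e$, $Q(\varphi)\ge0$ for all $\varphi\in H^1(\Omega)$ vanishing a.e. on $\Gamma_e$.*

*Then $u$ has exactly one critical point in $\Omega$, a nondegenerate maximum. Moreover, $\nabla\partial_eu\ne0$ on $\{\partial_eu=0\}\cap\Omega$ for every $e$.*

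Condition (S) is weaker than stability. By the Poincaré inequality on lines parallel to $e$, it holds whenever $g'\ge0$ and $f'(u)\le\pi^2/(2\operatorname{diam}\Omega)^2$. For instance, solutions of (1) with $f(t)=t^p$, $p>1$, are never stable. In smooth convex planar domains they tend to zero uniformly as $\beta\to0$ [3], so Theorem A′ applies to them for small $\beta$.

Neither the dimension nor the constant $\beta^2$ in Theorem A can be improved.

**Theorem B.** *Let $n\ge3$, $\beta>0$ and $k\ge2$. There is a smooth bounded convex domain in $\mathbb R^n$, with positive principal curvatures, whose Robin torsion function and first Robin eigenfunction each have at least $k$ local maxima and a superlevel set with at least $k$ components. Given $f\in C^1$ with $f(0)>0$, the domain can be chosen so that the same holds for a stable solution of (1).*

**Theorem C.** *Let $\beta>0$ and $B>\beta^2$. There are a smooth $f$ with $f(t)\ge-Bt$ for $t\ge0$, and a bounded convex planar domain, for which (1) has a stable solution with at least two interior local maxima.*

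As in [2], we study nodal sets of directional derivatives. Counting sign alternations along a convex boundary is in the spirit of [11]. The main new ingredient is the inequality of Lemma 2, which replaces the continuation in $\beta$ used in [5].

## 2. Behaviour near the boundary

Solutions of (2) belong to $C^2(\Omega)\cap C(\overline\Omega)$; see [10] for continuity up to a Lipschitz boundary. We use the following form of the strong maximum principle.

**(P)** *If $0\le v\in H^1(\Omega)\cap C(\overline\Omega)$ satisfies $-\Delta v+Cv\ge0$ and $\partial_\nu v+\beta v\ge0$ weakly, then $v\equiv0$ or $v>0$ on $\overline\Omega$.*

To see this, place the origin in $\Omega$. For large $\lambda$, the function $e^{\lambda|x|^2}v$ is a Neumann supersolution of an equation with bounded coefficients. Flatten the boundary, reflect, and apply the weak Harnack inequality.

In Theorem A, (P) gives $u>0$ on $\overline\Omega$, so (H) holds with $g(t)=\beta t$. It therefore suffices to prove Theorem A′, whose hypotheses we assume in Sections 2–4. The present section uses only that $g>0$ and $g'\ge0$ on $u(\partial\Omega)$.

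We need a theorem from Grisvard [7, §3.2.3]. If $\Omega$ is bounded and convex, $j$ is a maximal monotone graph with $0\in j(0)$, and $h\in L^2(\Omega)$, then the problem $-\Delta v+v=h$, $-\partial_\nu v\in j(v)$ has a solution in $H^2(\Omega)$.

After adding a constant to $u$, the restriction of $g$ to the interval $u(\partial\Omega)$ extends to a nondecreasing Lipschitz function $j$ with $j(0)=0$. Take $h=f(u)+u$. Weak solutions of this problem are unique by monotonicity, so
$$u\in H^2(\Omega).$$
Hence $\nabla u$ has a trace, and $\nabla u\cdot\nu=-g(u)$ a.e. on $\partial\Omega$. Also $u|_{\partial\Omega}\in H^1(\partial\Omega)$, and its arclength derivative is the tangential component of $\nabla u$.

**Lemma 1.** *Let $0\in\Omega$. For all $\rho<1$ close to $1$,*
$$\nabla u(\rho y)\cdot\mathbf n<0$$
*for every $y\in\partial\Omega$ and every outer unit normal $\mathbf n$ of a supporting line at $y$.*

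*Proof.* Put $d=1-\rho$, $R=1+\operatorname{diam}\Omega$ and $\omega=\Omega\cap B_{Rd}(y)$. This convex set contains $\rho y+d\Omega$, so its inradius and diameter are comparable to $d$. Let $c$ be the mean of $\nabla u$ over $\omega$. The Poincaré and trace inequalities give
$$d^{-2}\int_\omega|\nabla u-c|^2+d^{-1}\int_{\partial\omega}|\nabla u-c|^2\le C\int_\omega|D^2u|^2=o(1),$$
uniformly in $y$ as $d\to0$. The interior gradient estimate for $u-c\cdot x$ gives
$$|\nabla u(\rho y)-c|\le Cd^{-1}\|\nabla u-c\|_{L^2(\omega)}+Cd\,\|f(u)\|_\infty=o(1).$$

Since $\min_{\partial\Omega}g(u)>0$, each of the two boundary arcs of length $d$ adjacent to $y$ contains a point $y_\pm$ with $\nabla u(\rho y)\cdot\nu(y_\pm)<0$. For small $d$, the normal turns by less than $\pi$ along any arc of length $2d$. Thus $\mathbf n$ is a nonnegative combination of $\nu(y_-)$ and $\nu(y_+)$, and the claim follows. ∎

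Lemma 1 has three consequences.

- **(a)** The critical set of $u$ in $\Omega$ is compact, and no $\partial_eu$ vanishes identically.
- **(b)** The restriction of $u$ to $\rho\overline\Omega$ has no local maximum on $\partial(\rho\Omega)$, because at such a point $\nabla u$ would be a nonnegative multiple of an outer normal. In particular $u$ has a critical point.
- **(c)** $\deg(-\nabla u,\rho\Omega,0)=1$. Indeed, $-\nabla u(\rho y)$ and $\rho y$ both have positive product with $\mathbf n$, so the linear homotopy between them does not vanish.

## 3. The key inequality

Fix $e$, let $w=\partial_eu$, and let $D$ be a component of $\{w>0\}\cap\Omega$. The function $\varphi=w\mathbf 1_D$ is locally Lipschitz with gradient $\mathbf 1_D\nabla w$, so $\varphi\in H^1(\Omega)$. The relations $\varphi\ge0$ and $\varphi(w-\varphi)=0$ pass to the traces.

**Lemma 2.** *If $\varphi=0$ a.e. on $\Gamma_e$, then*
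$$Q(\varphi)\le-\int_{\partial\Omega}(f+gg')(u)\,\varphi\;\nu\cdot e\ \le 0.$$

*Proof.* Take $e=(1,0)$ and put $z=\partial_2u$. Parametrize $\partial\Omega$ counterclockwise by arclength $s$. For a boundary function $a$ and $t>0$, write $a^+(s)=a(s+t)$ and $\delta a=a^+-a$.

*Step 1: an identity.* For $a,b\in H^1(\Omega)$, as $t\to0$,
$$\frac1t\int_{\partial\Omega}|\delta a|^2\to0,\qquad \frac1t\int_{\partial\Omega}a\,\delta b\to\int_\Omega(\partial_1a\,\partial_2b-\partial_2a\,\partial_1b). \tag{3}$$
For smooth functions the first limit is clear and the second is Green's formula. By Fourier series, both expressions are controlled by the $H^{1/2}$ norms of the traces, uniformly in $t$. So (3) follows by density.

We have $\partial_1w=-f(u)-\partial_2z$ and $\partial_2w=\partial_1z$. Hence, for every $\zeta\in H^1(\Omega)$,
$$\int_\Omega\big(\nabla w\cdot\nabla\zeta-f'(u)w\zeta\big)=-\int_{\partial\Omega}f(u)\zeta\nu_1-\lim_{t\to0}\frac1t\int_{\partial\Omega}\zeta\,\delta z. \tag{4}$$

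*Step 2: the boundary condition.* The part of $\partial\Omega$ where $x_1$ is maximal is a point or a segment. On such a segment $w=-g(u)<0$, so $\varphi=0$ a.e. there.

Let the complementary arc be $0<s<\ell$. On it $\nu=(\cos\theta,\sin\theta)$, where $\theta$ is nondecreasing with values in $(0,2\pi)$. Define
$$p=-\cot\theta,\quad q=-\frac1{\sin\theta}\quad\text{where }\cos\theta\ge0,\qquad p=q=0\quad\text{where }\cos\theta<0.$$
Both $p$ and $q$ are nondecreasing and locally bounded on $(0,\ell)$.

Put $G=g(u)>0$. At a.e. boundary point where $\varphi>0$ we have $\nu_1\ge0$ and $w=\varphi$. There the relations $w\cos\theta+z\sin\theta=-G$ and $u_s=-w\sin\theta+z\cos\theta$ give
$$z=p\varphi+qG,\qquad u_s=q(\varphi+G\nu_1),\qquad q^2\ge1. \tag{5}$$

*Step 3: a cutoff.* Let $d(x)$ be the distance from $x$ to the endpoints of the arc, which may coincide. For small $r>0$, let $\eta=0$ where $d\le r^2$, let $\eta=1$ where $d\ge r$, and let $\eta=\log(d/r^2)/\log(1/r)$ in between.

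Then $|\nabla\eta|\le2\cdot\mathbf 1_{\{d<r\}}/(d|\log d|)$. By the logarithmic Hardy inequality, $\varphi/(d\log d)$ is square integrable near the endpoints. Thus $\eta\varphi\to\varphi$ in $H^1(\Omega)$ as $r\to0$.

A convex curve has one-sided tangents, so $d$ is increasing in $s$ near $0$ and decreasing near $\ell$. Also $\theta<\pi$ near $0$ and $\theta>\pi$ near $\ell$. For small $r$ it follows that
$$p\,\eta_s\le0\quad\text{a.e. on }(0,\ell). \tag{6}$$

*Step 4: the estimate.* Fix $r$ and put $m=\min(\varphi,\varphi^+)$. Since $|m-\varphi|\le|\delta\varphi|$, (3) gives
$$L:=\lim_{t\to0}\frac1t\int_{\partial\Omega}\eta\varphi\,\delta z=\lim_{t\to0}\frac1t\int_0^\ell\eta\, m\,\delta z.$$
Where $m>0$, (5) holds at both $s$ and $s+t$. So, a.e. on the support of $\eta$ in $(0,\ell)$,
$$m\,\delta z=m\,\delta(p\varphi)+m\,\delta(qG).$$
We have $\delta(qG)=q\,\delta G+G^+\delta q\ge q\,\delta G$. We also have the algebraic identity
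$$2m\,\delta(p\varphi)=\delta(p\varphi^2)+m^2\,\delta p-p^+(\varphi^+-m)^2+p\,(\varphi-m)^2.$$
Since $\delta p\ge0$ and $p$ is locally bounded,
$$m\,\delta z\ge\tfrac12\delta(p\varphi^2)-C_r|\delta\varphi|^2+mq\,\delta G.$$

Multiply by $\eta/t$, integrate, and let $t\to0$. We have $m\to\varphi$ and $\delta G/t\to g'(u)u_s$ in $L^2$. Using (3), then (5) and (6), we get
$$L\ge-\frac12\int_0^\ell\eta_s\,p\,\varphi^2+\int_0^\ell\eta\varphi\,q\,g'(u)u_s\ \ge\int_{\partial\Omega}\eta\varphi\,g'(u)(\varphi+G\nu_1).$$
Insert this in (4) with $\zeta=\eta\varphi$ and let $r\to0$. This proves the first inequality. The second follows from (H), since $\varphi\nu_1\ge0$. ∎

**Corollary 3.** *For every $e$ and $D$, the trace of $\varphi$ is positive on a subset of $\Gamma_e$ of positive length.*

*Proof.* Otherwise, by Lemma 2 and (S), $\varphi$ minimizes $Q$ among functions vanishing on $\Gamma_e$. Then $-\Delta\varphi=f'(u)\varphi$ in $\Omega$, and the strong maximum principle gives $\varphi>0$ in $\Omega$. So $\partial_eu>0$ in $\Omega$, contradicting (b). ∎

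## 4. Proof of Theorem A′

Suppose that $\partial_eu$ vanishes at a point of $\Omega$, which we take as the origin. An *$e$-path* is a continuous map $\gamma:[0,1]\to\overline\Omega$ such that:

- $\gamma(t)=tv$ for small $t$, with $v\ne0$;
- $\gamma(t)\in\Omega$ and $\partial_eu(\gamma(t))>0$ for $0<t<1$;
- $\gamma(1)\in\Gamma_e$, and $\lim_{t\to1}\nabla u(\gamma(t))$ exists and has positive product with $e$.

If $\partial_eu(tv)>0$ for small $t>0$, there is an $e$-path with initial direction $v$. Indeed, let $D$ be the component containing this initial segment. For a.e. $y\in\partial\Omega$, the radial limits of $\varphi$ and $\nabla u$ at $y$ exist and equal their traces. By Corollary 3 we may choose such a $y\in\Gamma_e$ with $\varphi(y)>0$. The last part of the segment $[0,y)$ then lies in $D$, and we join the two segments inside $D$.

**An integer attached to a path.** Lift paths to the universal cover $\mathbb R\times(0,1]$ of $\overline\Omega\setminus\{0\}$, whose first coordinate is the polar angle $\omega$. At a lifted boundary point where $\nu$ exists, let $\Theta$ be the argument of $\nu$ with $|\Theta-\omega|<\pi/2$. By convexity, $\Theta$ is nondecreasing in $\omega$.

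Write $e=e_\alpha=(\cos\alpha,\sin\alpha)$ with $\alpha\in\mathbb R$. For a lifted $(\pm e)$-path $\gamma$, let $a(\gamma)\in\mathbb R$ be its initial angle. Define the integer $k_\alpha(\gamma)$ by
$$|\Theta(\gamma(1))-\alpha-\pi k_\alpha(\gamma)|<\pi/2.$$
It is odd for $e$-paths and even for $(-e)$-paths. Shifting the lift by $2\pi$ increases it by $2$.

An $e$-path and a $(-e)$-path are disjoint away from the origin, and disjoint paths crossing a strip keep their order. Hence, for lifted paths $\gamma,\sigma$ of opposite types,
$$a(\gamma)<a(\sigma)\ \Longrightarrow\ k_\alpha(\gamma)<k_\alpha(\sigma). \tag{7}$$

**Nondegeneracy.** The function $w=\partial_eu$ solves $\Delta w+f'(u)w=0$, and $w\not\equiv0$ by (a). By the Hartman–Wintner theorem [8], $w=P+o(|x|^m)$ for a nonzero homogeneous harmonic polynomial $P$ of some degree $m\ge1$.

So there are lifted paths $\gamma_1,\dots,\gamma_{2m}$ of alternating types with
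$$a(\gamma_1)<\dots<a(\gamma_{2m})<a(\gamma_1)+2\pi.$$
By (7),
$$k_\alpha(\gamma_1)<\dots<k_\alpha(\gamma_{2m})<k_\alpha(\gamma_1)+2.$$
Hence $m=1$, that is, $\nabla\partial_eu(0)\ne0$. At a critical point of $u$ this holds for every $e$, so every critical point is nondegenerate.

**There are no saddles.** Let $0$ be a critical point with Hessian $M$, and let $\iota=\operatorname{sgn}\det M$. Let $\psi(\alpha)$ be a continuous argument of $Me_\alpha$, so that $\psi(\alpha+2\pi)=\psi(\alpha)+2\pi\iota$.

Call a lifted $e_\alpha$-path *$\alpha$-admissible* if $|a(\gamma)-\psi(\alpha)|<\pi/2$. Since $\nabla u(x)=Mx+o(|x|)$, such paths exist. There is also a lifted $(-e_\alpha)$-path $\sigma$ with $a(\sigma)=\psi(\alpha)+\pi$.

Every $\alpha$-admissible $\gamma$ satisfies $a(\gamma)<a(\sigma)<a(\gamma)+2\pi$. So (7) gives $k_\alpha(\gamma)=k_\alpha(\sigma)-1$. This number does not depend on $\gamma$; call it $k(\alpha)$.

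An $\alpha$-admissible path is also $\alpha'$-admissible for $\alpha'$ near $\alpha$. Near $t=0$ this follows from the expansion of $\nabla u$. On the rest of the path it follows from compactness and the strict inequalities at $t=1$. So $k(\alpha)$ is locally constant, and hence constant on $\mathbb R$.

Shifting an $\alpha$-admissible path by $2\pi\iota$ gives an $(\alpha+2\pi)$-admissible path. Therefore $k(\alpha+2\pi)=k(\alpha)+2\iota-2$, which forces $\iota=1$.

**Conclusion.** By (a) and nondegeneracy there are finitely many critical points. Each has index $+1$, so by (c) there is exactly one. By (b) it is a maximum. This proves Theorems A′ and A. ∎

## 5. Proof of Theorem B

In a thin rod, the Robin problem is governed by the perimeter-to-area ratio of the cross-sections. Cutting small corners off a square *decreases* this ratio, a fact familiar from the Cheeger problem. Shrinking the square increases it. Combining the two effects, we make the ratio oscillate along a convex rod.

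### Step 1: a convex body

For $a<b<2a$ consider the octagon
$$\mathcal O(a,b)=\{|y_1|<a,\ |y_2|<a,\ |y_1|+|y_2|<b\}.$$
With $t=2a-b$ and $\kappa=2-\sqrt2$, its perimeter divided by its area is
$$R(a,b)=\frac{8a-4\kappa t}{4a^2-2t^2}.$$
At $(a,b)=(1,7/4)$ we have $t=1/4$ and
$$R_b=\frac{16\kappa-32t+8\kappa t^2}{(4-2t^2)^2}>0,\qquad R_a=-R-\tfrac74R_b<0.$$
The second formula is Euler's identity. From now on $R_a,R_b$ denote these two numbers.

Let $I=(-2\pi,2k\pi)$ and $W(x)=-\cos x/(2+\cos x)$. Choose $M>0$ with $W''\le2M$. For small $\delta>0$ define the concave functions
$$a(x)=1-\frac{\delta Mx^2}{|R_a|},\qquad b(x)=\frac74+\frac{\delta\,(W(x)-Mx^2)}{R_b}.$$
Then
$$K=\{(x,y):\ x\in I,\ y\in\mathcal O(a(x),b(x))\times(-1,1)^{n-3}\}$$
is convex. Let $A(x)$ and $P(x)$ be the volume and perimeter of its cross-section. The ratio $P/A$ is additive under products. So, with positive constants $A_0$ and $c$,
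$$A=A_0+O(\delta)\ \text{ in }C^1(\bar I),\qquad P/A=c+\delta W+O(\delta^2).$$

### Step 2: the one-dimensional problems

Put $\mu=1/\delta$ and
$$E(v)=\int_I(Av'^2+\mu Pv^2),\qquad v\in H^1(I).$$
Let $v_E>0$ minimize $E$ under the constraint $\int Av^2=1$. Let $v_T$ minimize $E(v)-2\int Av$.

Subtracting $\mu c\int Av^2$ shows that $v_E$ is the ground state of the form $\int A\,(v'^2+(W+O(\delta))v^2)$. As $\delta\to0$ it therefore converges uniformly to a positive Neumann ground state of $-d^2/dx^2+W$. This ground state is a multiple of $2+\cos x$.

The function $\zeta=\mu v_T-c^{-1}+\delta c^{-2}W$ satisfies
$$-\delta(A\zeta')'+P\zeta=O(\delta^2),\qquad \zeta'=0\ \text{ on }\partial I.$$
By the maximum principle, $\mu v_T=c^{-1}-\delta c^{-2}W+O(\delta^2)$.

Fix $\delta$ small. Then both $v=v_E$ and $v=v_T$ satisfy
$$\min_{0\le i<k}v(2i\pi)>\max_{0\le i\le k}v((2i-1)\pi)>0. \tag{8}$$

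### Step 3: the thin limit

Choose smooth convex domains $K_\varepsilon\subset K$, with positive principal curvatures, that converge to $K$ in the Hausdorff distance as $\varepsilon\to0$. Consider
$$\Omega_\varepsilon=\{(x,\varepsilon y):(x,y)\in K_\varepsilon\}$$
with Robin parameter $\varepsilon\mu$. Its quadratic form, pulled back to $K_\varepsilon$ and divided by $\varepsilon^{n-1}$, is
$$E_\varepsilon(v)=\int_{K_\varepsilon}\big(v_x^2+\varepsilon^{-2}|\nabla_yv|^2\big)+\mu\int_{\partial K_\varepsilon}v^2\sqrt{|\nu_y|^2+\varepsilon^2\nu_x^2}.$$
Let $v_\varepsilon$ be the pullback of either the torsion function or the positive first eigenfunction, the latter normalized in $L^2(K_\varepsilon)$. Let $v$ be $v_T$ or $v_E$ accordingly.

**Claim.** *For each compact interval $J\subset I$, $v_\varepsilon(x,y)-v(x)\to0$ uniformly on $K_\varepsilon\cap\{x\in J\}$.*

*Proof.* By the coarea formula, $E_\varepsilon(\xi)\to E(\xi)$ for every $\xi=\xi(x)\in C^1(\bar I)$. Integration along lines parallel to the $y_1$-axis gives $\int_{K_\varepsilon}\xi^2\le CE_\varepsilon(\xi)$ for all $\xi\in H^1(K_\varepsilon)$. By minimality,
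$$E_\varepsilon(v_\varepsilon)+\int_{K_\varepsilon}v_\varepsilon^2\le C.$$
Sobolev, trace and Poincaré constants are uniform over convex sets whose diameter is bounded above and whose inradius is bounded below. In particular $v_\varepsilon$ is bounded in $L^{2n/(n-2)}$, so $v_\varepsilon^2$ does not concentrate near the ends of $I$.

Let $B'=\{|y|<1/2\}$. On compact subintervals of $I$, the averages of $v_\varepsilon(x,\cdot)$ over $B'$ are bounded in $H^1$, with a bound independent of the subinterval. Along a subsequence they converge locally uniformly to some $\tilde v\in H^1(I)$.

For $x_0\in J$, put $V(X,y)=v_\varepsilon(x_0+\varepsilon X,y)$ on the convex sets
$$S_j=\{|X|<j,\ (x_0+\varepsilon X,y)\in K_\varepsilon\},\qquad j=1,2.$$
Then $\int_{S_2}|\nabla V|^2\le C\varepsilon$. Also $-\Delta V$ equals $\varepsilon^2$ or $\varepsilon^2\lambda_\varepsilon V$, with $\lambda_\varepsilon$ bounded, and $\partial_\nu V+\varepsilon^2\mu V=0$ on the lateral boundary.

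Let $\bar V$ be the mean of $V$ over $(-2,2)\times B'$. Moser's local boundedness estimate up to the boundary and the Poincaré inequality give
$$\sup_{S_1}|V-\bar V|\le C\big(\|V-\bar V\|_{L^2(S_2)}+\varepsilon^2(1+|\bar V|)\big)\le C\sqrt\varepsilon.$$
Thus $v_\varepsilon-\tilde v\to0$ uniformly over each $J$, and weakly in $H^1_{\rm loc}(K)$.

Lower semicontinuity and the coarea formula give $E(\tilde v)\le\liminf E_\varepsilon(v_\varepsilon)$. Since there is no concentration at the ends, $\int v_\varepsilon^j\to\int A\tilde v^j$ for $j=1,2$. So $\tilde v\ge0$ solves the limiting minimization problem, and $\tilde v=v$. ∎

### Step 4: conclusion

By (8) and the Claim, there is $\vartheta>1$ with the following property for all small $\varepsilon$. The minimum of $v_\varepsilon$ on the sections $x=2i\pi$, $0\le i<k$, exceeds $\vartheta$ times its maximum on the sections $x=(2i-1)\pi$, $0\le i\le k$.

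Hence some superlevel set has at least $k$ components. The maximum over each slab $|x-2i\pi|\le\pi$ is not attained on the two end sections. It is not attained on $\partial\Omega_\varepsilon$ either, since the normal derivative is negative there. This gives $k$ interior local maxima.

Dilating $\Omega_\varepsilon$ by the factor $\varepsilon\mu/\beta$ changes the Robin parameter to $\beta$. This proves the first assertion.

The dilated domain has diameter $d\to0$. Comparison with a quadratic polynomial shows that its torsion function $T$ satisfies
$$\|T\|_\infty\le\frac d{n\beta}+\frac{d^2}{2n}\to0.$$
The Robin Green operator $\mathcal G$ is positive and has norm $\|T\|_\infty$ on $L^\infty$. So, for small $\varepsilon$, the map $u\mapsto\mathcal Gf(u)$ is a contraction of the unit ball of $L^\infty$.

If $f(0)>0$, its fixed point satisfies $u=(1+o(1))f(0)T$ uniformly. It is therefore positive and has the same strict inequality between sections. It is stable because the first Robin eigenvalue is at least $1/\|T\|_\infty\to\infty$. ∎

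## 6. Proof of Theorem C

By scaling we may take $\beta=1$. We construct ordered sub- and supersolutions from a layer expansion of the usual Allen–Cahn type.

### Step 1: the nonlinearity

Fix a smooth $c:\mathbb R\to[-1,1]$ equal to $1$ on $(-\infty,0]$ and to $-1$ on $[1,\infty)$. Define $U$ by $U'(Y)=\exp\int_0^Yc$ and $U(-\infty)=0$. Then, for some constants $b,C_0>0$,
$$U=e^Y\ \ (Y\le0),\qquad U=b-C_0e^{-Y}\ \ (Y\ge1),\qquad |U''|\le U'\le U.$$
Define $f_0$ by $f_0(U)=-U''$. It equals $-t$ for $t\le1$ and $b-t$ for $t\ge U(1)$, and we extend it by these formulas. Thus $f_0(t)\ge-t$. Put
$$m(Y)=\int_Y^\infty U'^2.$$

In Step 2 we choose a function $\Sigma\in C_c^\infty(-\infty,0)$. Define $f_1\in C_c^\infty(0,1)$ by $f_1(U)U'=-\Sigma'$, and set $F=f_0+\varepsilon^2f_1$. The final nonlinearity will be $f=F+f_2$ with $f_2\ge0$ smooth. Hence, for small $\varepsilon$,
$$f(t)\ge-(1+C\varepsilon^2)t\ge-Bt\qquad(t\ge0).$$

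### Step 2: one-dimensional barriers

For functions $h$ and $\psi<0$ of a variable $X$, put
$$\mathcal N[\psi]=m(\psi)(\psi''-h'')+\tfrac12m'(\psi)\psi'^2+\Sigma(\psi).$$
We construct $\Sigma$ and the following smooth functions:

- an even convex $h$ with $h(0)=0$;
- an even $\psi_+<0$ on $[-4\pi,4\pi]$;
- a function $\psi_-<\psi_+$ on $[\pi,3\pi]$.

With $\psi_0=\min\psi_+$, they will satisfy
$$\mathcal N[\psi_+]<0<\mathcal N[\psi_-],\qquad \psi_-(\pi),\ \psi_-(3\pi)\le\psi_0-7, \tag{9}$$
$$\psi_-(2\pi)-h(2\pi)>\psi_+(0). \tag{10}$$

Use the variable $\xi=3+\int_0^\psi\sqrt m$, which maps $(-\infty,0)$ onto $(-\infty,3)$. Then
$$\mathcal N[\psi]=\sqrt m\,\big(\xi''+N(\xi)-\sqrt m\,h''\big),\qquad N(\xi)=\Sigma(\psi)/\sqrt{m(\psi)}.$$

Let $a>0$ be small. Choose $\xi_+<2$ smooth, even, nondecreasing for $X\ge0$ and convex on $[-a,a]$, with
$$\xi_+=-a^3-(1+2a^3)\cos(X+3a)\qquad(a\le X\le\pi-3a).$$
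Then $\xi_+\ge1+a^3$ for $X\ge\pi-3a$. By convexity,
$$\xi_+(0)\ge\xi_+(a)-a\xi_+'(a)=-1+4a^2+O(a^3).$$

Let $\xi_-=a^4+\cos X$ for $|X-2\pi|\le\pi-a$. Extend it smoothly to $[\pi,3\pi]$, decreasing in $|X-2\pi|$, so that the endpoint condition in (9) holds. Then $\xi_-\le1+a^4<\xi_+$ on $[\pi,3\pi]$.

Choose $N\in C_c^\infty(-\infty,3)$ such that:

- $N(\xi)\ge\xi$ on $[\min\xi_-,\,1+a^4]$, and $N>\max|\xi_-''|$ on $[\min\xi_-,\,a^4-\cos a]$;
- $N(\xi)\le\xi$ on $[-1+a^2,\,2]$, and $N<-\max|\xi_+''|$ on $[1+a^3,\,2]$.

These conditions are compatible because $a^4-\cos a<-1+a^2$ and $a^4<a^3$. They give $\xi_-''+N(\xi_-)>0$ on $[\pi,3\pi]$, and $\xi_+''+N(\xi_+)<0$ for $|X|\ge a$.

Finally let $h(0)=h'(0)=0$ and $h''=\zeta\,\xi_+''/\sqrt{m(0)}$. Here $0\le\zeta\le1$ is an even cutoff, equal to $1$ on $[-a,a]$ and supported in $[-2a,2a]$. Then $h''\ge0$. On $[-a,a]$ we have $\sqrt{m(\psi_+)}\,h''\ge\xi_+''$ and $N(\xi_+)<0$. This proves (9).

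Moreover $h(2\pi)=O(a)$, while $\xi_-(2\pi)>1$ and $\xi_+(0)<0$. So (10) holds for small $a$. We fix such an $a$.

### Step 3: barriers in the plane

Put $X=\varepsilon x$ and $H=\varepsilon^{-1/2}$. Define the convex domain
$$\Omega=\{(x,y):\ |X|<4\pi,\ h(X)<y<2H-h(X)\}.$$
For $\psi=\psi_\pm$ and a constant $\rho$, set $Z=h-\psi$, $Y=y-Z(X)$ and
$$v=U(Y)+\varepsilon^2U'(Y)\chi(X,Y),$$
where $\chi$ is defined by
$$U'^2\big(\chi_Y+\tfrac12Z'^2\big)=\Sigma(Y)-m(Y)(Z''+\rho),\qquad\chi(X,0)=0.$$
For $Y\ge1$ we have $m/U'^2=1/2$. So $\chi$ and its derivatives are $O(1+|Y|)$ for $Y\ge\psi$. In particular $v=U(Y+o(1))$ uniformly for $\psi\le Y\le3H$.

The coefficient of $\varepsilon^2$ in $\Delta v+F(v)$ is
$$U''Z'^2-U'Z''+U'\chi_{YY}+2U''\chi_Y+f_1(U)=\rho U'.$$
Hence
$$\Delta v+F(v)=\varepsilon^2U'(Y)\big(\rho+O(\varepsilon^2H)\big)\qquad(\psi\le Y\le3H). \tag{11}$$

On $y=h(X)$ we have $Y=\psi$, $U=U'=U''=e^\psi$, and $\nu=(\varepsilon h',-1)/\sqrt{1+\varepsilon^2h'^2}$. Therefore
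$$\begin{aligned}\partial_\nu v+v&=\varepsilon^2e^\psi\big(\tfrac12h'^2-h'Z'-\chi_Y\big)+O(\varepsilon^4)\\&=-\varepsilon^2e^{-\psi}\big(\mathcal N[\psi]-\rho\,m(\psi)\big)+O(\varepsilon^4).\end{aligned} \tag{12}$$
Choose $\rho<0$ for $\psi_+$ and $\rho>0$ for $\psi_-$, so small that $\mathcal N-\rho m$ keeps the sign in (9). Call the resulting functions $v_\pm$, and put
$$V_\pm(x,y)=v_\pm(x,y)+v_\pm(x,2H-y)-b,\qquad \mathcal E(x)=\varepsilon^3\,\frac{\cosh(x-2\pi/\varepsilon)}{\cosh(\pi/\varepsilon)}.$$

For small $\varepsilon$, $V_+$ is a strict supersolution in $\Omega$ of the Robin problem with nonlinearity $F$. Likewise $V_--\mathcal E$ is a strict subsolution on $\{\pi\le X\le3\pi\}$, including the top and bottom boundaries. By symmetry it suffices to check this for $y\le H$.

- Where $Y\ge2$, all values lie in the range where $F(t)=b-t$. The two residuals (11) add, and $\Delta\mathcal E=\mathcal E$.
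- Where $Y\le2$, the term $v_\pm(x,2H-y)-b$ and $\mathcal E$ are $O(\varepsilon^3)$ in $C^2$. They are absorbed by the $\varepsilon^2$ terms in (11) and (12).
- On the vertical sides of $\Omega$, $\partial_\nu V_+=O(\varepsilon)$, while $V_+$ is bounded below by a positive constant.

We have $V_-<V_+$, because $\psi_-<\psi_+$. For $y\le H$ we also have
$$U(Y_\pm-1)\le V_\pm\le U(Y_\pm+1), \tag{13}$$
$$b-V_\pm=(2C_0+o(1))\,e^{Z_\pm-H}\cosh(H-y)\qquad\text{where }Y_\pm\ge2. \tag{14}$$

### Step 4: extending the subsolution

Put $t_1=e^{\psi_0-1}$. By (13), $V_+\ge t_1$. Let $l_1,\dots,l_4$ be the defining functions $y-h$, $2H-h-y$ and $4\pi/\varepsilon\pm x$ of $\Omega$. For large $\Lambda$, the function
$$u_0=\tfrac34t_1-\tfrac1{16}t_1\sum_ie^{-\Lambda l_i}$$
satisfies $t_1/2\le u_0\le3t_1/4$ and $\partial_\nu u_0+u_0\le0$.

Choose a smooth $f_2\ge0$, supported in $(0,t_1)$, so large on $[t_1/2,3t_1/4]$ that $u_0$ is a subsolution for $f=F+f_2$. Subsolutions for $F$ remain subsolutions for $f$, and $V_+$ remains a supersolution.

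We join $V_--\mathcal E$ to $u_0$ using radial subsolutions. Put $d_1=\log(2C_0\varepsilon^{-4})$. Let $\Phi$ be the $C^1$ function equal to $b-\varepsilon^4$ for $d\ge d_1$ and solving
$$\Phi''-\frac2H\Phi'+F(\Phi)=0\qquad(d<d_1).$$
Since $d_1/H\to0$, solving the linear equation on $[2,d_1]$ gives
$$b-\Phi=(1+o(1))\,\varepsilon^4\cosh(d_1-d),\qquad\Phi'\ge0.$$
Continuous dependence then gives $\Phi\to U$ in $C^1_{\rm loc}(\mathbb R)$. Thus, for small $\varepsilon$ and all $d\ge\psi_0-3$,
$$\Phi'\ge0,\qquad U(d-1)-\varepsilon^4\le\Phi(d)\le U(d+1). \tag{15}$$

For $X_*\in\{\pi,3\pi\}$, take the disk with centre $(X_*/\varepsilon,H)$ and radius $R_*=H-h(X_*)-1$. It lies in $\Omega$, since $\varepsilon H\to0$. On this disk consider $\Phi(d)$, where $d=R_*-r+\psi_0-3$ and $r$ is the distance to the centre. This is a subsolution, because $r\ge H/2$ wherever $d\le d_1$, and $F(b-\varepsilon^4)>0$.

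For $y\le H$ we have $d\le y-h(X_*)+\psi_0-4$, with equality on the vertical diameter. From (9), (13) and (15) we obtain:

- $\Phi(d)\le V_+$ on the disk;
- $\Phi(d)\le t_1/e<u_0$ on its boundary circle;
- on the section $X=X_*$, where $\mathcal E=\varepsilon^3$, we have $V_--\mathcal E<\Phi(d)$ inside the disk and $V_--\mathcal E<u_0$ outside it.

Let $\underline u$ be the maximum of $u_0$, $V_--\mathcal E$, the two disk functions, and the reflections of these under $x\mapsto-x$. Each function is used only on its own domain. Along the edge of its domain inside $\Omega$, each is strictly below another. So $\underline u$ is locally a maximum of subsolutions. It is therefore a Lipschitz weak subsolution, and $0<\underline u\le V_+$.

### Step 5: conclusion

Replace $f(t)$ by its value at the projection of $t$ onto $[\underline u,V_+]$, and minimize the resulting coercive energy on $H^1(\Omega)$. By comparison, the minimizer $u$ satisfies $\underline u\le u\le V_+$, so it solves (1).

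Neither barrier is a solution, so (P) gives $\underline u<u<V_+$ on $\overline\Omega$. Thus $u$ minimizes the original energy under uniformly small perturbations. Hence $u$ is stable.

We have $\mathcal E(2\pi/\varepsilon)=o(e^{-H})$. So (14) gives
$$b-u(\pm2\pi/\varepsilon,H)\le(2C_0+o(1))\,e^{Z_-(2\pi)-H},$$
$$b-\max_{x=0}u\ge(2C_0+o(1))\,e^{Z_+(0)-H}.$$
By (10), $Z_-(2\pi)<Z_+(0)$. Hence, for small $\varepsilon$,
$$u(\pm2\pi/\varepsilon,H)>\max_{x=0}u.$$

Shrink $\overline\Omega$ slightly about $(0,H)$, and maximize $u$ over each half $\{\pm x\ge0\}$ of the shrunken set. Neither maximum lies on $x=0$. By consequence (b) of Lemma 1, which needs no sign condition on $f$, neither lies on the boundary of the shrunken set. So $u$ has two distinct interior local maxima. ∎
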